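\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cGam}{\check{\Gamma}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Mod}{\operatorname{Mod}}
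\newcommand{\sgap}{\vspace{0.2cm}}

\theoremstyle{definition}\newtheorem{defn}{Definition}[subsection]
\theoremstyle{remark}\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{open}[defn]{Open Problem}
\newtheorem*{thm*}{Theorem}

\title{Solvable covers of bounded length and the congruence topology of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Problem}\label{ss_problem}

Let $S_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures, where $2g-2+n>0$. Write $\pi_{g,n}$ for its fundamental group and $\Gamma_{g,n}\le\Out(\pi_{g,n})$ for its pure mapping class group. A surjection $\varphi:\pi_{g,n}\twoheadrightarrow G$ onto a finite group determines a finite index subgroup $\Gamma_\varphi\le\Gamma_{g,n}$, consisting of the mapping classes which preserve $\varphi$ up to conjugation in $G$.

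\sgap

A subgroup of $\Gamma_{g,n}$ containing some $\Gamma_\varphi$ is a \emph{congruence subgroup}. If $G$ can be taken in a given class $\cC$ of finite groups, we call it a \emph{$\cC$-congruence subgroup}. Let $\fS_d$ be the class of finite solvable groups of derived length at most $d$.

\begin{open}\label{problem} Given $d$, for which $(g,n)$ is every congruence subgroup of $\Gamma_{g,n}$ an $\fS_d$-congruence subgroup? In particular, is there a single $d$ which suffices for all closed surfaces, or for all punctured spheres?
\end{open}

We will show that no such $d$ exists. For every $d$, covers of derived length at most $d$ fail to define the congruence topology on all but finitely many of the groups $\Gamma_{g,n}$.

\subsection{Motivation}\label{ss_motivation}

The group $\Gamma_{g,n}$ is the fundamental group of the complex moduli stack $\mM_{g,n}$, and $\Gamma_\varphi$ corresponds to a component of the Hurwitz space of $G$-covers of the curves it parametrizes. The congruence subgroup problem asks whether every connected finite \'etale cover of $\mM_{g,n}$ is dominated by such a component. This is known for $g\le 2$, by work of Diaz--Donagi--Harbater, Asada and Boggi \cite{DDH89,Asa01,Bog20}. In these proofs $G$ is built out of the monodromy group of the cover to be dominated, and so is usually far from solvable. It is not evident that this is necessary, since solvable $G$ can produce nonsolvable monodromy. Already $G=(\ZZ/p)^{2g}$ produces $\Sp_{2g}(\FF_p)$.

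\sgap

Problem \ref{problem} first arose for the once-punctured torus, where $\Gamma_{1,1}=\SL_2(\ZZ)$. Here the $\fS_1$-congruence subgroups are the classical ones. Ben-Ezra \cite{Ben16} and Chen--Deligne \cite{CD17} proved that $\fS_2$ gives no others, and Ben-Ezra conjectured that no $\fS_d$ gives all subgroups of finite index. Ben-Ezra and Lubotzky \cite[\S5]{BL18} showed that new subgroups do appear for $d=3$, and left the question open for every $d\ge3$. Chen, Lubotzky and Tiep \cite{CLT24} ask the corresponding question for the class of all finite solvable groups. For general surfaces, the topologies defined by extension-closed classes are studied by Boggi \cite{Bog20}.

\sgap

There is a simple reason why $d\le2$ is accessible. Through the Magnus embedding, the automorphisms of a free metabelian group which are trivial on its abelianization become matrices of a fixed size over a commutative ring. Large alternating groups are not subquotients of such matrix groups over finite rings, and this gives an obstruction (c.f.\ \cite[\S4]{BL18}). For $d\ge3$ the coefficient ring is the group algebra of a nonabelian group. Its simple modules have unbounded dimension, and the obstruction disappears. To our knowledge, Problem \ref{problem} had not been decided for any $d\ge3$ and any surface with infinite mapping class group.

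\subsection{Overview of main results}\label{ss_overview}

\subsubsection{Geometric statements}

Let $\cC_1$ be the class of finite abelian groups, and let $\cC_{d+1}$ consist of the finite groups having a nilpotent normal subgroup with quotient in $\cC_d$. Thus $\cC_d$ contains $\fS_d$, as well as every solvable group of Fitting length less than $d$. Let $\cGam_{g,n}$ be the closure of $\Gamma_{g,n}$ in $\Out(\what{\pi}_{g,n})$, and let $\what{\pi}_{g,n}^{\cC}$ be the maximal pro-$\cC$ quotient of $\what{\pi}_{g,n}$.

\begin{thm*}[\ref{thm_main}, \ref{cor_finite_level}] Let $d\ge2$, and suppose that
$$n\ge1\ \text{ and }\ g+\Big\lfloor\frac{n-1}{3}\Big\rfloor\ge2^{d-2},\qquad\text{or}\qquad n=0\ \text{ and }\ g>2^{d-2}.$$
Then every finite group is a subquotient of the kernel of
$$\cGam_{g,n}\longrightarrow\Out\big(\what{\pi}_{g,n}^{\,\cC_d}\big).$$
In particular, $\Gamma_{g,n}$ has a congruence subgroup which contains no $\Gamma_\varphi$ with $G$ solvable of derived length at most $d$.
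\end{thm*}

The same holds for the pure braid group on $n\ge3\cdot2^{d-2}$ strands, acting on the free group of rank $n$ (Theorem \ref{thm_bordered}). For $d=3$ the theorem applies to $\Gamma_{0,7}$, $\Gamma_{1,4}$, $\Gamma_{2,1}$ and $\Gamma_{3,0}$. The comparison is with the congruence topology, so nothing is assumed about the congruence subgroup problem in genus $g\ge3$.

\sgap

For each $d\ge3$, finitely many surfaces are left undecided. The once-punctured torus is among them, so we do not prove Ben-Ezra's conjecture itself. Nor do we treat solvable covers of unbounded length on a fixed surface.

\subsubsection{Group theory}

We replace the bound on the size of matrices by an identity between them. Suppose that two automorphisms $\sigma_1,\sigma_2$ of a free profinite group are supported on complementary free factors, and act trivially on a finite quotient $G$. Then on the homology of the corresponding $G$-cover,
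\begin{equation}\label{eq_identity}
(\sigma_1-1)(\sigma_2-1)=0.
\end{equation}
This identity passes to every composition factor of the homology, whatever its dimension or characteristic. So on each composition factor, one of the $\sigma_i$ fixes a subspace of at least half the dimension. We show that this restricts the way in which $\sigma_i$ can permute the nonabelian composition factors of the monodromy group. For a finite group $M$, these factors are indexed by a set $\xX(M)$ of subnormal subgroups (Definition \ref{def_X}).

\begin{thm*}[\ref{thm_linear}] Let $M\le\GL(L)$ be a finite irreducible group over an algebraically closed field. Let $\sigma\in M$ have order a power of $11$, and suppose it fixes a subspace of dimension at least $\frac12\dim L$. Then $\sigma$ has a fixed point in every $M$-orbit on $\xX(M)$.
\end{thm*}

The prime $11$ is simply large enough for our estimates. Through Schreier's conjecture, the proof relies on the classification of finite simple groups.

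\sgap

On the other hand, covers with alternating Galois group give orbits of composition factors on which neither $\sigma_1$ nor $\sigma_2$ has a fixed point (\S\ref{ss_alternating}). These factors cannot be detected by one more nilpotent layer of covers. Thus, if two surfaces both have a large kernel for a class $\cC$, their boundary connected sum has a large kernel for the class of nilpotent-by-$\cC$ groups (Theorem \ref{thm_doubling}). The main theorem follows by induction. At no point do we have to compute the monodromy group of a solvable cover.

\sgap

Several ingredients are borrowed. The matrices of \S\ref{ss_jacobian} are those of Magnus and Bachmuth \cite{Bac65}, used for finite and profinite quotients in \cite{Ben16,CD17}, and the start of the induction follows \cite[\S4]{BL18}. The use of point pushing goes back to \cite{DDH89,Asa01}. Rigidifying a cover by giving its boundary curves different monodromy is a device used by Ellenberg and McReynolds \cite{EM12}. Wreath products serve as an obstruction, for families of Galois representations of bounded dimension, in the work of Bary-Soroker, Fehm and Wiese \cite{BFW16}. The reductions in \S\ref{section_finite} are the usual ones of Clifford theory; for the structure of linear groups generated by elements with large fixed spaces, see Hall--Liebeck--Seitz \cite{HLS92}.

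\section{Notation and Conventions}\label{section_notation}

Subgroups of profinite groups are closed, and homomorphisms are continuous. We write ${}^{\sigma}x:=\sigma x\sigma^{-1}$, and $L^\sigma$ for the fixed vectors of $\sigma$ in a module $L$. The Fitting subgroup of a finite group $H$ is $\Fit(H)$, and $A_m$ is the alternating group of degree $m$. An \emph{$11$-element} is an element which generates a pro-$11$ group, possibly trivial.

\sgap

A \emph{class} of finite groups is always closed under subgroups, quotients and finite products. If $\cC$ is a class, so is the collection $\nN\cC$ of finite groups $H$ with $H/\Fit(H)\in\cC$. Thus $\cC_{d+1}=\nN\cC_d$. If $\Pi$ is a finitely generated profinite group, then $\Aut(\Pi)$ is profinite, and the maximal pro-$\cC$ quotient $\Pi^\cC$ is the inverse limit of the finite characteristic quotients of $\Pi$ lying in $\cC$.

\sgap

A profinite group $P$ \emph{involves} a finite group $T$ if $T$ is a quotient of a subgroup of $P$. In that case some finite quotient of $P$ involves $T$. If moreover $T$ is simple and $N\lhd P$, then $N$ or $P/N$ involves $T$. We call $P$ \emph{universal} if it involves every finite group, or equivalently if it involves $A_m$ for infinitely many $m$. If $P$ is universal and $N\lhd P$, then $N$ or $P/N$ is universal. By Sylow theory, a universal group contains a nontrivial $11$-element.

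\section{Preliminaries on automorphisms of free profinite groups}

In this section $\Pi$ is a free profinite group with basis $x_1,\dots,x_r$.

\subsection{Jacobian matrices}\label{ss_jacobian}

Let $N\le\Pi$ be an open characteristic subgroup, let $G:=\Pi/N$, and let $p$ be a prime. Let $W=W_{N,p}$ be the free left $\FF_p[G]$-module with basis $e_1,\dots,e_r$. There is a unique continuous crossed homomorphism
$$\partial:\Pi\longrightarrow W,\qquad \partial(xy)=\partial(x)+x\,\partial(y),\qquad\partial(x_i)=e_i.$$
If we view $W$ as the space of $1$-chains on the Cayley graph of $G$, then $\partial(x)$ is the path traced out by $x$. Since the first homology of a graph is its space of $1$-cycles, $\partial$ induces an injection
$$H_1(N,\FF_p)=N/[N,N]N^p\hookrightarrow W.$$
This is the Magnus embedding.

\sgap

Suppose $\sigma\in\Aut(\Pi)$ acts trivially on $G$. Let $J(\sigma)$ be the $\FF_p[G]$-linear endomorphism of $W$ sending $e_i$ to $\partial(\sigma(x_i))$. The crossed homomorphisms $J(\sigma)\circ\partial$ and $\partial\circ\sigma$ agree on the basis, and hence are equal. It follows that $J$ is a representation of $\ker(\Aut(\Pi)\to\Aut(G))$ on $W$, containing $H_1(N,\FF_p)$ as a subrepresentation.

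\begin{lemma}\label{lemma_identity} Let $\Pi_1:=\langle x_1,\dots,x_a\rangle$ and $\Pi_2:=\langle x_{a+1},\dots,x_r\rangle$. Let $\sigma_1,\sigma_2\in\Aut(\Pi)$ act trivially on $G$. Suppose each $\sigma_i$ preserves $\Pi_i$ and fixes the other factor pointwise. Then (\ref{eq_identity}) holds on $W$.
\end{lemma}
\begin{proof} Write $W=W_1\oplus W_2$ according to the partition of the basis, so that $\partial(\Pi_i)\subset W_i$. Then $J(\sigma_2)-1$ kills $W_1$ and preserves $W_2$. Its image therefore lies in $W_2$, which is killed by $J(\sigma_1)-1$.
\end{proof}

\subsection{Adding a nilpotent layer}

\begin{lemma}\label{lemma_layer} Let $\cC$ be a class, and let $K\le\Aut(\Pi)$ act trivially on $\Pi^\cC$. Let $H\in\nN\cC$ be a characteristic quotient of $\Pi$. Let $M$ be the image of $K$ in $\Aut(H)$, let $N\le\Pi$ be the preimage of $\Fit(H)$, and put $V_p:=H_1(\Fit(H),\FF_p)$. Then
\begin{itemize}
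\item[(a)] $K$ acts trivially on $\Pi/N$, and the $K$-module $V_p$ is a subquotient of $W_{N,p}$.
\item[(b)] The elements of $M$ which act trivially on all composition factors of the $\ol{\FF}_p[M]$-modules $V_p\otimes\ol{\FF}_p$, for all $p$, form a solvable group.
\end{itemize}
\end{lemma}
\begin{proof} We have $\Pi/N\in\cC$, and $V_p$ is a quotient of $H_1(N,\FF_p)$. This gives (a).

\sgap

The group in (b) acts on each $V_p$ through a $p$-group. As $V_p$ is the Frattini quotient of the Sylow $p$-subgroup of $\Fit(H)$, Burnside's theorem shows that it acts on this Sylow subgroup through a $p$-group. Hence its image in $\Aut(\Fit(H))$ is nilpotent. The automorphisms of $H$ which are trivial on both $\Fit(H)$ and $H/\Fit(H)$ form the abelian group of $1$-cocycles on $H/\Fit(H)$ with values in the center of $\Fit(H)$. This gives (b).
\end{proof}

\section{Fixed spaces and composition factors in finite groups}\label{section_finite}

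Throughout this section $M$ is a finite group.

\subsection{The set $\xX(M)$}

We need to regard the nonabelian composition factors of $M$ as a set on which $M$ acts. The following way of doing so is due to Wielandt \cite{Wie39}.

\begin{defn}\label{def_X} Let $\xX(M)$ be the set of nontrivial subnormal subgroups of $M$ which are perfect and have a unique maximal normal subgroup. The group $M$ acts on $\xX(M)$ by conjugation.
\end{defn}

For example, every nonabelian simple subnormal subgroup lies in $\xX(M)$. If $X\in\xX(M)$ is contained in a subgroup $M_0\le M$, then $X\in\xX(M_0)$.

\begin{lemma}\label{lemma_bijection} Let $f:M\to\ol{M}$ be a surjection. Then $X\mapsto f(X)$ is an $M$-equivariant bijection
$$\{X\in\xX(M):f(X)\ne1\}\longrightarrow\xX(\ol{M}).$$
\end{lemma}
\begin{proof} The map is clearly well defined and equivariant. Given $\ol{X}\in\xX(\ol{M})$, let $X$ be minimal among the subnormal subgroups of $M$ with image $\ol{X}$. Since $[X,X]$ has the same image, $X$ is perfect. A proper normal subgroup of $X$ has proper image, so it lies in the preimage of the maximal normal subgroup of $\ol{X}$. Hence $X\in\xX(M)$, and the map is surjective.

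\sgap

Now let $X_1,X_2\in\xX(M)$ have the same image $\ol{X}\ne1$. We may replace $M$ by $f^{-1}(\ol{X})$. Call a subgroup \emph{full} if it surjects onto $\ol{X}$. Suppose that, inside some subgroup of $M$, we have a full normal subgroup $B$ and a full subnormal subgroup $Y$. A sufficiently long iterated commutator $[\cdots[[B,Y],Y],\dots,Y]$ lies in $B\cap Y$, and it is full because $\ol{X}$ is perfect. So $B\cap Y$ is full. Applying this repeatedly, down a subnormal series from $M$ to $X_1$, we find that $X_1\cap X_2$ is full.

\sgap

The maximal normal subgroup of $X_i$ contains $X_i\cap\ker f$, and so is not full. It also contains every proper subnormal subgroup of $X_i$. Therefore $X_1=X_1\cap X_2=X_2$.
\end{proof}

\begin{lemma}\label{lemma_trivial_action} Let $Z\le E\le B$ be normal subgroups of $M$. Suppose that $Z$ and $B/E$ are solvable, and that $E/Z$ is a (possibly empty) direct product of nonabelian simple groups, each normalized by $B$. Then $B$ acts trivially on $\xX(M)$.
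\end{lemma}
\begin{proof} Let $X\in\xX(M)$. If $X\not\le B$, apply Lemma \ref{lemma_bijection} to $M\to M/B$. If $X\le B$, then $X\le E$ and $X\not\le Z$, since $X$ is perfect. The image of $X$ in $E/Z$ is subnormal and has a unique maximal normal subgroup, so it is one of the simple factors. Now apply Lemma \ref{lemma_bijection} to $M\to M/Z$.
\end{proof}

To check that $B/E$ is solvable we will use Schreier's conjecture, a consequence of the classification: the outer automorphism group of a finite simple group is solvable. We also record two elementary estimates.

\begin{lemma}\label{lemma_estimates} Let $\sigma$ have order a power of $11$.
\begin{itemize}
\item[(a)] If $\sigma$ acts nontrivially on a finite elementary abelian group $V$, then $|V:V^\sigma|\ge11$.
\item[(b)] Suppose $\sigma$ acts on a finite dimensional vector space $L$ and permutes the summands of a direct sum decomposition. If the summands which it preserves have total dimension $\theta\dim L$, then
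$$\dim L^\sigma\le\Big(\theta+\frac{1-\theta}{11}\Big)\dim L.$$
\end{itemize}
\end{lemma}
\begin{proof} Part (a) is clear if $V$ is an $11$-group. Otherwise $V=V^\sigma\times[V,\sigma]$, and $[V,\sigma]$ contains a nontrivial orbit of $\sigma$. For (b), a nontrivial orbit of summands has length at least $11$, and a fixed vector in their sum is determined by any one of its components.
\end{proof}

\subsection{Permutation groups}

\begin{prop}\label{prop_permutation} Let $M$ act transitively on a set $\Omega$, and let $\sigma\in M$ be an $11$-element fixing more than $|\Omega|/5$ points. If $X\in\xX(M)$ acts nontrivially on $\Omega$, then $\sigma$ normalizes a conjugate of $X$.
\end{prop}
\begin{proof} We use induction on $|\Omega|$. By Lemma \ref{lemma_bijection} we may assume that the action is faithful.

\sgap

Suppose first that some nontrivial normal subgroup is intransitive. Its orbits form a nontrivial system of blocks, more than a fifth of which are preserved by $\sigma$. If $X$ permutes the blocks nontrivially, we apply the inductive hypothesis to the set of blocks. Otherwise, all conjugates of $X$ preserve every block. Choose a block $\Delta$ in which $\sigma$ fixes more than a fifth of the points. The stabilizer of $\Delta$ is transitive on $\Delta$, and it contains $\sigma$ and a conjugate of $X$ acting nontrivially on $\Delta$. We apply the inductive hypothesis to this action.

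\sgap

We may now assume that every nontrivial normal subgroup is transitive. If $M$ has an abelian minimal normal subgroup $V$, then $V$ acts regularly, and $\sigma$ has $|V^\sigma|$ fixed points. By Lemma \ref{lemma_estimates}(a) we get $V^\sigma=V$, so $\sigma=1$ and we are done.

\sgap

Otherwise the socle $E$ of $M$ is a product of nonabelian simple groups, and has trivial centralizer. Let $T$ be a simple factor of $E$. It is normal in a transitive subgroup, so it has no fixed points. We claim that $\sigma$ normalizes $T$. If not, then $T$, ${}^\sigma T$ and ${}^{\sigma^2}T$ are distinct factors. Let $\omega$ be any fixed point of $\sigma$, and put
$$U:=\{t\in T:\sigma\text{ fixes }t\omega\}\supset T_\omega.$$
For $t,u\in U$, the elements $t^{-1}\cdot{}^\sigma t$ and $u^{-1}\cdot{}^{\sigma^2}u$ fix $\omega$. The first acts on $T$ as conjugation by $t^{-1}$, so $t$ normalizes $T_\omega$. Their commutator is $[t^{-1},u^{-1}]$, which therefore lies in $T_\omega$. Thus $T_\omega$ is normal in $\langle U\rangle$ with abelian quotient. Since $T_\omega\ne T$, the subgroup $\langle U\rangle$ is proper in $T$, and so has index at least $5$. This shows that $\sigma$ fixes at most a fifth of the points of each $T$-orbit, contrary to hypothesis.

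\sgap

Hence $\sigma$ lies in the normal subgroup $B$ of elements normalizing every simple factor of $E$. By Schreier's conjecture $B/E$ is solvable. Lemma \ref{lemma_trivial_action}, with $Z=1$, shows that $\sigma$ normalizes $X$.
\end{proof}

\subsection{Linear groups}

\begin{thm}\label{thm_linear} Let $k$ be an algebraically closed field, let $L$ be a simple $k[M]$-module, and let $\sigma\in M$ be an $11$-element with $\dim L^\sigma\ge\frac12\dim L$. If $X\in\xX(M)$ acts nontrivially on $L$, then $\sigma$ normalizes a conjugate of $X$.
\end{thm}
\begin{proof} We use induction on $\dim L$. By Lemma \ref{lemma_bijection} we may assume $M\le\GL(L)$.

\sgap

\emph{Step 1: the imprimitive case.} Suppose $L$ is not isotypic for some normal subgroup. By Clifford's theorem $L=\bigoplus_{\omega\in\Omega}L_\omega$ with $|\Omega|>1$, where $M$ permutes the summands transitively and $L_\omega$ is simple for its stabilizer $M_\omega$. By Lemma \ref{lemma_estimates}(b), $\sigma$ fixes more than a fifth of $\Omega$. If $X$ acts nontrivially on $\Omega$, we conclude by Proposition \ref{prop_permutation}.

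\sgap

Otherwise, note that a nontrivial $\sigma$-orbit of summands contributes at most $1/11$ of its dimension to $L^\sigma$. So there is a $\sigma$-fixed $\omega$ with $\dim L_\omega^\sigma\ge\frac12\dim L_\omega$. All conjugates of $X$ lie in $M_\omega$, and one of them acts nontrivially on $L_\omega$. We apply the inductive hypothesis to $M_\omega$ and $L_\omega$.

\sgap

From now on $L$ is isotypic for every normal subgroup. In particular, every abelian normal subgroup is contained in the group $Z$ of scalars in $M$.

\sgap

\emph{Step 2: $\sigma$ centralizes each abelian minimal normal subgroup $V=R/Z$ of $M/Z$.} The center of $R$ is normal in $M$, hence equals $Z$. So the commutator is a nondegenerate pairing $V\times V\to k^\times$. It identifies $V$ with $\Hom(V,k^\times)$, and in particular $|V|$ is invertible in $k$. The conjugation action of $V$ thus gives a weight decomposition
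$$\End_k(L)=\bigoplus_{v\in V}\tilde v\cdot\End_R(L),$$
where $\tilde v\in R$ lifts $v$. The summands have equal dimensions, and $\sigma$ permutes them as it permutes $V$. If it acts nontrivially on $V$, then Lemma \ref{lemma_estimates} gives
$$\dim\End_k(L)^\sigma\le\tfrac{2}{11}(\dim L)^2.$$
But $\End_k(L)^\sigma$ contains $L^\sigma\otimes(L^*)^\sigma$, which has dimension $(\dim L^\sigma)^2\ge\frac14(\dim L)^2$. This is a contradiction.

\sgap

\emph{Step 3: let $E/Z$ be the product of the nonabelian minimal normal subgroups of $M/Z$. Then $\sigma$ normalizes each simple factor of $E/Z$.} Suppose instead that $\sigma$ cyclically permutes simple factors $T_1/Z,\dots,T_s/Z$, where necessarily $s\ge11$. The preimages of any two distinct simple factors commute, because the commutator induces a bimultiplicative map to $Z$ from a product of two perfect groups. Since $L$ is isotypic for $E$, it is isotypic for each $T_j$, and we can write
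$$L=U_0\otimes U_1\otimes\cdots\otimes U_s$$
in such a way that the linear span of $T_j$ is $\aA_j:=\End_k(U_j)$ for $1\le j\le s$. Conjugation by $\sigma$ permutes the $\aA_j$ cyclically, so $U_1,\dots,U_s$ have a common dimension $u\ge2$.

\sgap

By Skolem--Noether, $\sigma^s$ acts on $\aA_1$ as conjugation by an element of $\GL(U_1)$. This element preserves a subspace $Y_1\subset U_1$ of dimension $\lfloor u/2\rfloor$, so $\sigma^s$ preserves the right ideal $\iI_1:=\Hom(U_1,Y_1)$ of $\aA_1$. The conjugate of $\iI_1$ by $\sigma^{j-1}$ is a right ideal $\iI_j=\Hom(U_j,Y_j)$ of $\aA_j$, with $\dim Y_j=\dim Y_1$. Hence $\sigma$ cyclically permutes the subspaces
$$L_j:=\iI_jL=U_0\otimes\cdots\otimes Y_j\otimes\cdots\otimes U_s.$$
Filter $L$ by the $\sigma$-stable subspaces $\sum_{|I|=t}\bigcap_{j\in I}L_j$ for $0\le t\le s$, where $I$ runs over subsets of $\{1,\dots,s\}$. The associated graded space has one summand for each $I$, of dimension
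$$\lambda^{|I|}(1-\lambda)^{s-|I|}\dim L,\qquad \lambda:=\lfloor u/2\rfloor/u\in[\tfrac13,\tfrac12].$$
These summands are permuted by $\sigma$, and only those indexed by the empty set and the full set are preserved. Together the latter make up at most a proportion $2(2/3)^{11}<1/5$ of the dimension. Passing to the associated graded does not decrease the dimension of the fixed space. So Lemma \ref{lemma_estimates}(b) gives $\dim L^\sigma<\frac12\dim L$, a contradiction.

\sgap

\emph{Step 4: conclusion.} Let $B\lhd M$ consist of the elements which centralize every abelian minimal normal subgroup of $M/Z$ and normalize every simple factor of $E/Z$. It contains $E$ and $\sigma$. By Lemma \ref{lemma_trivial_action}, it remains to show that $B/E$ is solvable.

\sgap

Let $Q/Z$ be the socle of $M/Z$, and let $C\le B$ be the kernel of the action of $M$ on $Q/Z$. By Schreier's conjecture, $B/EC$ is solvable. The centralizer $C_M(Q)$ equals $Z$. Indeed, otherwise it would contain the preimage of a minimal normal subgroup of $M/Z$, and this preimage would be an abelian normal subgroup larger than $Z$. Thus the commutator embeds $C/Z$ into the abelian group $\Hom(Q/Z,Z)$. So $C$ is solvable, and hence so is $B/E$.
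\end{proof}

\section{Main Results}

\subsection{Geometric setup}\label{ss_setup}

A \emph{bordered surface} $D$ is a compact connected oriented surface with one boundary circle, from which finitely many interior points have been removed, and whose fundamental group is nonabelian. We place the base point on the boundary, and write $\Pi_D$ for the profinite completion of $\pi_1(D)$. It is a free profinite group of finite rank. Let $\Mod(D)$ be the group of mapping classes fixing each puncture and fixing the boundary pointwise. Let $\cGam(D)$ be the closure of its image in $\Aut(\Pi_D)$. Its elements fix the boundary loop. For a class $\cC$, put
$$K_\cC(D):=\ker\big(\cGam(D)\to\Aut(\Pi_D^\cC)\big).$$

We will use the following known facts about the fundamental group $\pi$ of an oriented surface of finite type and negative Euler characteristic.
\begin{itemize}
\item[(F1)] Finitely generated subgroups of $\pi$ are closed in the profinite topology \cite{Sco78}. Hence the profinite completion of such a subgroup injects into $\what{\pi}$.
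\item[(F2)] If $\pi$ is free, then $\what{\pi}$ has no nontrivial abelian normal subgroup (c.f.\ \cite[\S2]{BER11}).
\item[(F3)] If $1\ne c\in\pi$ is the class of a simple loop, then its centralizer in $\what{\pi}$ is the procyclic group generated by $c$ \cite[Proposition 3.5]{BZ19}.
\end{itemize}

Let $\ol{D}$ be obtained from $D$ by capping the boundary with a disc, and let $\ol{\Pi}_D$ be its profinite fundamental group. This is the quotient of $\Pi_D$ by the normal closure of the boundary loop, so $\cGam(D)$ acts on it. Pushing the capping disc around loops realizes every inner automorphism of $\pi_1(\ol{D})$ (c.f.\ \cite[\S4.2]{FM12}). By compactness we get:
\begin{itemize}
\item[(F4)] The image of $\cGam(D)$ in $\Aut(\ol{\Pi}_D)$ contains $\Inn(\ol{\Pi}_D)$.
\end{itemize}

Finally, suppose that $D$ is the boundary connected sum of a bordered surface $D_1$ with another surface. Then $\Pi_{D_1}$ is a free factor of $\Pi_D$, and extension by the identity embeds $\cGam(D_1)$ in $\cGam(D)$. Since classes are closed under subgroups, this embedding satisfies
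\begin{equation}\label{eq_inclusion}
K_\cC(D_1)\le K_\cC(D).
\end{equation}

\subsection{Nilpotent-by-abelian covers}

The induction starts from the following variant of the argument in \cite[\S4]{BL18}.

\begin{prop}\label{prop_base} Let $D$ be a torus with one boundary circle, or a disc with three punctures. Then $K_{\cC_2}(D)$ is universal.
\end{prop}
\begin{proof} The group $\cGam(D)$ is universal. For the disc this follows from (F4), as $\ol{\Pi}_D$ is free of rank $2$. For the torus it follows from Asada's theorem that the closure of $\SL_2(\ZZ)$ in $\Out(\Pi_D)$ is the profinite completion of $\SL_2(\ZZ)$ \cite{Asa01,BER11}. It therefore suffices to show that, for every characteristic quotient $H\in\cC_2$ of $\Pi_D$, the image of $\cGam(D)$ in $\Aut(H)$ does not involve $A_{28}$.

\sgap

Let $r\le3$ be the rank of $\Pi_D$, and let $K:=K_{\cC_1}(D)$. Then $\cGam(D)/K\le\GL_r(\what{\ZZ})$. By Lemma \ref{lemma_layer}, the image of $K$ in $\Aut(H)$ acts on $\prod_pV_p$ with solvable kernel. By the same lemma, its action on $V_p$ factors through a subquotient of $\GL_r(\FF_p[G])$, where $G=H/\Fit(H)$ is abelian. So if $A_{28}$ were involved, it would be involved in $\GL_3(\Lambda)$ for some finite commutative ring $\Lambda$. The kernel of reduction modulo the radical is nilpotent, so we could take $\Lambda$ to be a field.

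\sgap

Choose $\ell\in\{5,7\}$ invertible in $\Lambda$. The irreducible representations of an $\ell$-group over $\ol{\Lambda}$ have $\ell$-power degree, so every $\ell$-subgroup of $\GL_3(\Lambda)$ is diagonalizable over $\ol{\Lambda}$. It is thus abelian of rank at most $3$. Hence $\GL_3(\Lambda)$ does not involve $(\ZZ/\ell)^4$, which is a subgroup of $A_{28}$.
\end{proof}

\subsection{Covers with alternating Galois group}\label{ss_alternating}

Let $D$ be the boundary connected sum of two bordered surfaces $D_1,D_2$, with boundary loops $c_1,c_2$. We abbreviate
$$\Pi:=\Pi_D,\qquad\Pi_i:=\Pi_{D_i},\qquad\ol{\Pi}:=\ol{\Pi}_D.$$
Then $\Pi$ is the free profinite product of $\Pi_1$ and $\Pi_2$, and its boundary loop is $c_1c_2$. The surface $\ol{D}$ is the union of $D_1$ and $D_2$ along a simple closed curve, whose class in $\ol{\Pi}$ is $c:=c_1=c_2^{-1}$. By (F1), each $\Pi_i$ injects into $\ol{\Pi}$. Define
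$$\gG:=\{\gamma\in\cGam(D):\gamma(c)\text{ is conjugate to }c\text{ in }\ol{\Pi}\}.$$
This closed subgroup contains $\cGam(D_1)$ and $\cGam(D_2)$, both of which fix $c$. By (F4), its image in $\Aut(\ol{\Pi})$ contains $\Inn(\ol{\Pi})$.

\begin{prop}\label{prop_alternating} Let $\sigma_i\in\cGam(D_i)$ be nontrivial for $i=1,2$, and let $K\lhd\gG$ contain $\sigma_1$ and $\sigma_2$. For every sufficiently large $m$, there is a finite quotient $M$ of $K$ with a subnormal subgroup $X\cong A_m$, such that neither $\sigma_1$ nor $\sigma_2$ normalizes any conjugate of $X$ in $M$.
\end{prop}
\begin{proof} \emph{Step 1: a cover in which each $\sigma_i$ moves a lift of $c$.} Let $C\le\ol{\Pi}$ be the procyclic group generated by $c$. We claim that $\sigma_i$ acts nontrivially on $\ol{\Pi}/C$. If not, then $\sigma_i(x)=x\,a(x)$ with $a(x)\in C$ for all $x\in\ol{\Pi}$. Expanding $\sigma_i(xy)$ shows that $y^{-1}a(x)y\in C$ for all $y$. So $a(x)$ lies in $\bigcap_yyCy^{-1}$. This is an abelian normal subgroup of $\Pi_1$, and is trivial by (F2). Thus $\sigma_i$ acts trivially on $\ol{\Pi}$, and in particular on $\Pi_i$, which is absurd.

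\sgap

It follows that for all sufficiently small open characteristic subgroups $R\le\ol{\Pi}$, both $\sigma_1$ and $\sigma_2$ act nontrivially on the finite set $\ol{\Pi}/RC$. Let $\widetilde{D}\to\ol{D}$ be the Galois cover defined by $R$. The curves lying above $c$ cut it into pieces, each of which is a copy of the cover of $D_1$ or $D_2$ defined by $R\cap\Pi_i$. A bordered surface has a finite cover of genus at least $3$, and the genus does not drop on passing to a further cover. So, by shrinking $R$, we may assume that all pieces have genus at least $3$.

\sgap

Let $e$ be the order of $c$ modulo $R$, and let $y_1,\dots,y_b$ represent $\ol{\Pi}/RC$. The oriented curves above $c$ are represented by the elements
$$z_j:=y_jc^ey_j^{-1}\in R\qquad(1\le j\le b),$$
and every $\ol{\Pi}$-conjugate of $c^e$ is $R$-conjugate to some $z_j$.

\sgap

\emph{Step 2: marking the lifts.} Let $m\ge\max(5,2b+1)$. We construct a surjection $\psi:R\to A_m$ such that $\psi(z_j)$ has order $2j+1$ for each $j$.

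\sgap

Choose a $(2j+1)$-cycle $s_j\in A_m$. Each piece has a connected $A_m$-torsor whose monodromy along each of its boundary curves $z_j$ is conjugate to $s_j$. To see this, take the standard presentation of the fundamental group of the piece. Send the boundary generators to the $s_j^{\pm1}$, with signs dictated by the orientations, and send the generators around punctures to $1$. Send the first two pairs of handle generators to $(t_1,1)$ and $(t_2,1)$, where $t_1,t_2$ generate $A_m$. Send all pairs after the third to $(1,1)$. Since every element of $A_m$ is a commutator \cite{Ore51}, the third pair can be chosen so that the defining relation holds.

\sgap

These torsors are isomorphic along the curves where the pieces meet. They therefore glue to a connected $A_m$-torsor on $\widetilde{D}$, which gives $\psi$.

\sgap

Let $\bB$ be the set of $R$-conjugacy classes contained in the $\ol{\Pi}$-conjugacy class of $c^e$. The group $\gG$ acts on $\bB$; let $\gG_0\lhd\gG$ be the kernel. The existence of $\psi$ shows that the $z_j$ are pairwise nonconjugate in $R$. So $y\mapsto yc^ey^{-1}$ identifies $\ol{\Pi}/RC$ with $\bB$. Since the $\sigma_i$ fix $c$, this identification respects their actions, and hence
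$$\sigma_1,\sigma_2\notin\gG_0.$$
On the other hand, if $\gamma\in\gG$ preserves $\ker\psi$, then $\psi\circ\gamma$ and $\psi$ differ by an automorphism of $A_m$. As the $\psi(z_j)$ have distinct orders, we get $\gamma\in\gG_0$. Let $I$ be the $\gG$-orbit of $\ker\psi$, which is finite because $R$ is finitely generated. Since $\gG_0$ is normal, it contains the stabilizer of every point of $I$. So neither $\sigma_1$ nor $\sigma_2$ has a fixed point in $I$.

\sgap

\emph{Step 3: the finite quotient.} Let $R_0$ be the intersection of the subgroups in $I$. These are distinct normal subgroups of $R$ with nonabelian simple quotient, so $R/R_0\cong A_m^I$. The group $\gG$ acts on $R/R_0$, and permutes the simple factors as it permutes $I$. Let $M_\gG$ and $M$ be the images of $\gG$ and $K$ in $\Aut(R/R_0)$.

\sgap

Since $\gG$ realizes all inner automorphisms of $\ol{\Pi}$, the group $M_\gG$ contains $P:=\Inn(R/R_0)\cong A_m^I$. By transitivity on $I$, this is a minimal normal subgroup of $M_\gG$, and its centralizer is trivial. Thus $P$ lies in every nontrivial normal subgroup of $M_\gG$. Now $M$ is normal in $M_\gG$, and is nontrivial because $\sigma_1$ moves the points of $I$. So $P\le M$. Take $X$ to be a simple factor of $P$. Its conjugates are simple factors of $P$, and by Step 2 none of them is normalized by $\sigma_1$ or by $\sigma_2$.
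\end{proof}

\subsection{Boundary connected sums}

\begin{thm}\label{thm_doubling} Let $\cC$ be any class of finite groups, and let $D$ be the boundary connected sum of bordered surfaces $D_1$ and $D_2$. If $K_\cC(D_1)$ and $K_\cC(D_2)$ are universal, then $K_{\nN\cC}(D)$ is universal.
\end{thm}
\begin{proof} We keep the notation of \S\ref{ss_alternating}. Choose nontrivial $11$-elements $\sigma_i\in K_\cC(D_i)$, and put
$$K:=K_\cC(D)\cap\gG,\qquad K^+:=K_{\nN\cC}(D)\cap\gG\le K.$$
Then $K$ is normal in $\gG$, and contains $\sigma_1,\sigma_2$ by (\ref{eq_inclusion}). For large $m$, let $f:K\twoheadrightarrow M$ and $X\cong A_m$ be given by Proposition \ref{prop_alternating}. We will show that $X\le f(K^+)$. It follows that $K^+$ involves $A_m$ for all large $m$, which proves the theorem.

\sgap

Suppose instead that $X$ has nontrivial image in $\ol{M}:=M/f(K^+)$. For a characteristic quotient $H\in\nN\cC$ of $\Pi$, let $K_H$ be the kernel of $K\to\Aut(H)$. These subgroups form a directed family with intersection $K^+$. By compactness, some $K_H$ is contained in the open subgroup $K^+\ker f$. Fix such an $H$, and let $M_1:=K/K_H\le\Aut(H)$. We then have surjections between quotients of $K$,
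$$M\twoheadrightarrow\ol{M}\twoheadleftarrow M_1.$$
Applying Lemma \ref{lemma_bijection} to both, we obtain $X_1\in\xX(M_1)$ whose conjugacy class is isomorphic, as a $K$-set, to that of $X$. So neither $\sigma_1$ nor $\sigma_2$ normalizes a conjugate of $X_1$.

\sgap

The group $X_1$ is not solvable. By Lemma \ref{lemma_layer}(b), there is a prime $p$ and a composition factor $L$ of the $\ol{\FF}_p[M_1]$-module $V_p\otimes\ol{\FF}_p$ on which $X_1$ acts nontrivially. By Lemmas \ref{lemma_layer}(a) and \ref{lemma_identity}, we have $(\sigma_1-1)(\sigma_2-1)=0$ on $L$. In other words $(\sigma_2-1)L\subset L^{\sigma_1}$, whence
$$\dim L^{\sigma_1}+\dim L^{\sigma_2}\ge\dim L.$$
So $\dim L^{\sigma_i}\ge\frac12\dim L$ for some $i$. By Theorem \ref{thm_linear}, this $\sigma_i$ normalizes a conjugate of $X_1$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm_bordered} Let $d\ge2$, and let $D$ be a bordered surface of genus $g$ with $n$ punctures, where $g+\lfloor n/3\rfloor\ge2^{d-2}$. Then $K_{\cC_d}(D)$ is universal. In particular this holds when $\Mod(D)$ is the pure braid group on $n\ge3\cdot2^{d-2}$ strands.
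\end{thm}
\begin{proof} Suppose first that $D$ is a boundary connected sum of exactly $2^{d-2}$ surfaces of the two kinds in Proposition \ref{prop_base}. For $d=2$ the statement is that proposition. For $d>2$, divide the summands into two halves, and apply induction and Theorem \ref{thm_doubling}. In general $D$ has such a sum as a boundary connected summand, and we conclude by (\ref{eq_inclusion}).
\end{proof}

\subsection{Consequences for $\Gamma_{g,n}$ and for Hurwitz spaces}

\begin{thm}\label{thm_main} Let $d\ge2$. Suppose that $n\ge1$ and $g+\lfloor(n-1)/3\rfloor\ge2^{d-2}$, or that $n=0$ and $g>2^{d-2}$. Then
$$K_{g,n}^{d}:=\ker\Big(\cGam_{g,n}\longrightarrow\Out\big(\what{\pi}_{g,n}^{\,\cC_d}\big)\Big)$$
involves every finite group.
\end{thm}
\begin{proof} Write $S_{g,n}$ as the union of a bordered surface $D$ and a surface $D^*$ along a simple loop $c$. Here $D^*$ is a once-punctured disc if $n\ge1$, and a torus with one boundary circle if $n=0$. In both cases $K_{\cC_d}(D)$ is universal, by Theorem \ref{thm_bordered}.

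\sgap

By van Kampen's theorem, $\what{\pi}_{g,n}$ is the pushout of $\Pi_D$ and $\what{\pi}_1(D^*)$ along $c$ in the category of profinite groups. Elements of $\cGam(D)$ fix $c$, and so extend by the identity on $\what{\pi}_1(D^*)$. This gives a continuous homomorphism $\cGam(D)\to\Aut(\what{\pi}_{g,n})$, which is injective by (F1). The induced map to $\Out(\what{\pi}_{g,n})$ sends $\Mod(D)$ into $\Gamma_{g,n}$, and hence defines a homomorphism
$$\iota:\cGam(D)\longrightarrow\cGam_{g,n}.$$
Its kernel consists of inner automorphisms fixing $c$, so it is procyclic by (F3). Therefore $\iota(K_{\cC_d}(D))$ is universal.

\sgap

Since $\cC_d$ is closed under subgroups, $K_{\cC_d}(D)$ acts trivially on the image of $\Pi_D$ in $\what{\pi}_{g,n}^{\,\cC_d}$. It also fixes the image of $\what{\pi}_1(D^*)$, and these two images generate. So $\iota(K_{\cC_d}(D))\le K^d_{g,n}$.
\end{proof}

At finite level, this says that a single cover of $\mM_{g,n}$ retains a large monodromy group after pullback to any Hurwitz space with group in $\cC_d$.

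\begin{cor}\label{cor_finite_level} Let $d,g,n$ be as in Theorem \ref{thm_main}, and let $T$ be a nontrivial finite group. There is a normal congruence subgroup $\Delta\lhd\Gamma_{g,n}$ such that, for every $G\in\cC_d$ and every surjection $\varphi:\pi_{g,n}\twoheadrightarrow G$, the image of $\Gamma_\varphi$ in $\Gamma_{g,n}/\Delta$ involves $T$. In particular, $\Delta$ is not an $\fS_d$-congruence subgroup.
\end{cor}
\begin{proof} Choose an open normal subgroup $U\lhd\cGam_{g,n}$ such that the image of $K^d_{g,n}$ in $\cGam_{g,n}/U$ involves $T$. Then $\Delta:=U\cap\Gamma_{g,n}$ is a congruence subgroup, and $\Gamma_{g,n}/\Delta=\cGam_{g,n}/U$. Given $\varphi$, the stabilizer in $\cGam_{g,n}$ of its conjugacy class is open, and so is the closure of $\Gamma_\varphi$. Since $G\in\cC_d$, this stabilizer contains $K^d_{g,n}$. Hence the image of $\Gamma_\varphi$ in $\Gamma_{g,n}/\Delta$ contains that of $K^d_{g,n}$.
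\end{proof}

For fixed $d$, the hypothesis of Theorem \ref{thm_main} excludes only finitely many pairs $(g,n)$. This gives the answer to Problem \ref{problem} announced in \S\ref{ss_problem}.

\begin{remark} Each nilpotent layer doubles the size of the surface, because the identity (\ref{eq_identity}) requires two elements of the previous kernel with disjoint supports. The once-punctured torus has no room for such a pair, which is why the argument does not reach the conjecture of \cite{Ben16}.
\end{remark}

\end{document}
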